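\documentclass[aps,prd,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Analog Electromagnetism without Tuning in a Dipole Conserving Fermion System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the Maxwell equations for the position of a Fermi point in a nonrelativistic fermion system, without tuning its interactions. The system is a lattice analog of $^3$He-A that conserves the multipole moments of its charge up to an order $n\ge1$. It has no gauge field and no local constraint. In the limit of many flavors we prove that its ground state has Fermi points for an open set of couplings. We then bound the complete second order effective action, including the part that is not logarithmically divergent. Both transverse polarizations propagate on the light cone of the fermions and the Gauss law holds, with relative errors of the order of the inverse logarithm. The only additional soft mode is longitudinal, with frequencies of order $q^n/\sqrt{\ln(1/q)}$.
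\end{abstract}

\maketitle

\section{Introduction}

Light may be a collective mode of a medium whose microscopic laws are not relativistic. In Volovik's Fermi point scenario \cite{volovik} the medium consists of fermions whose spectrum has isolated nodes. Near a node the quasiparticle energy is given by
\begin{equation}
e_{\bf p}^2\approx\sum_i c_i^2\,(p_i-A_i)^2 ,
\end{equation}
so the position ${\bf A}$ of the node acts as a vector potential. Vacuum polarization is then expected to supply its action \cite{zeldovich,bjorken}. The scenario succeeds only if the resulting equations of motion are those of Maxwell.

The standard example is $^3$He-A, where ${\bf A}=p_F\hat{\bf l}$ and $A_0=p_F\hat{\bf l}\cdot{\bf v}$. Here $\hat{\bf l}$ is the orbital axis and ${\bf v}$ is the superfluid velocity. Extending the work of Cross \cite{cross}, Dziarmaga \cite{dz} calculated the logarithmically divergent part of the second order effective action. He obtained the Maxwell form after tuning the Fermi velocity $c_F$ to the transverse velocity $c_\perp$. The rest of the action is not gauge invariant. The assumptions behind this picture are examined in Refs.~\cite{volovik,barcelo}.

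No choice of the velocities makes this system fully electromagnetic. For $\hat{\bf l}=\hat{\bf z}+\delta{\bf l}$ the logarithmic Lagrangian of Ref.~\cite{dz} is proportional to
\begin{equation}
(\partial_t\delta{\bf l})^2-c_F^2(\partial_z\delta{\bf l})^2-c_\perp^2(\partial_x\delta l_y-\partial_y\delta l_x)^2 .
\end{equation}
Its two modes have
\begin{equation}
\omega^2=c_F^2q_z^2+c_\perp^2q_\perp^2,\qquad \omega^2=c_F^2q_z^2 ,
\label{helium}
\end{equation}
and the second one is off the light cone. The reason is that two components of the potential are frozen: $A_z$ because $\hat{\bf l}$ is a unit vector, and $A_0$ because superflow costs kinetic energy. One frozen component would be a choice of gauge. Two of them force $E_z=0$, and this removes a polarization.

Rotations move a Fermi point in only two directions. The transformation $\psi\to e^{i{\bf k}\cdot{\bf x}}\psi$ moves it in all three, and is a symmetry when the dipole moment is conserved. Lake and Senthil \cite{lake} and Anakru and Bi \cite{ab1,ab2} showed that the Goldstone modes of this symmetry couple to fermions like a vector potential. Their action is not gauge invariant, however. For Dirac fermions in two dimensions the longitudinal mode dominates and makes the theory nonrelativistic \cite{ab2}. Higher conserved moments are known to soften Goldstone modes \cite{stahl}. Effective theories of photons with a slow longitudinal partner have been postulated in Refs.~\cite{cheng,serra}, and Serra \cite{serra} showed that electrodynamics is recovered when the speed of the partner is sent to zero.

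There is also an established route to emergent photons that does not use Goldstone modes. A local constraint, or a large energy penalty, imposes the Gauss law on the lattice, as in Wen's model \cite{wen}. Such a phase survives weak violations of gauge invariance \cite{fnn}. We borrow the large $N$ bond variables and the biquadratic interaction from Refs.~\cite{am,wen}, but we impose no constraint, and our gauge violating couplings may be arbitrarily large.

In this paper we obtain the complete Maxwell equations within the Fermi point scenario. We work in three dimensions, at zero temperature, and at leading order in the number of flavors $N$, where the mean field treatment is exact. We improve on Ref.~\cite{dz} in three ways. First, nothing is tuned: the required state is a global minimum of the energy on an open set of couplings, which includes every ratio of velocities. Second, we control the whole second order action, Eq.~(\ref{main}). Third, both photon polarizations and the Gauss law follow from this action with error bounds, Eqs.~(\ref{maxwell}) and (\ref{weight}).

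\section{The effective electromagnetism}

\subsection{Bond operators and the Hamiltonian}

We place $N$ flavors of two-component fermions $\psi_{x\alpha}$ on a cubic lattice of unit spacing. The Hilbert space is the whole Fock space. The bond and density operators are
\begin{equation}
B_{x,i}=\frac iN\sum_\alpha\psi^\dagger_{x\alpha}\sigma_i\psi_{x+e_i,\alpha},\qquad
\nu_x=\frac1N\sum_\alpha\psi^\dagger_{x\alpha}\psi_{x\alpha}-1 .
\end{equation}
Under $\psi_x\to e^{i\lambda(x)}\psi_x$ the bond $B_{x,i}$ is multiplied by $e^{i\nabla_i\lambda}$, where $\nabla_i$ is a lattice difference.

Fix an integer $n\ge1$. The Hamiltonian is
\begin{equation}
H=N\,h(B,\nu),\qquad h=\sum_x h_x ,
\label{H}
\end{equation}
with symmetric ordering of operators. The $h_x$ are translates of one real valued polynomial in $B$, $B^*$ and $\nu$, supported in a cube $\Lambda_x$. The side of the cube and the maximal degree of the polynomial are fixed, and are at least $n+2$ sites and $\max(4,2^n)$ respectively. Each $h_x$ is required to be invariant under
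\begin{itemize}
\item[(i)] $B_{x,i}\to e^{i\nabla_i\lambda}B_{x,i}$, for real polynomials $\lambda$ of degree at most $n$;
\item[(ii)] $B\to B^*$;
\item[(iii)] $\nu\to-\nu$.
\end{itemize}
Condition (i) means conservation of the charge and its dipole moment for $n=1$, and also of its quadrupole moments for $n=2$. Condition (ii) is time reversal. The product of (ii) and (iii) is charge conjugation, $\psi_x\to(-1)^{x_1+x_2+x_3}\sigma_2\psi_x^{\dagger T}$. The allowed $h_x$ form a finite dimensional vector space, whose coordinates we call the couplings. Below, $C$ denotes positive constants that depend only on the couplings, and $X\asymp Y$ means $Y/C\le X\le CY$.

Write $B=|B|e^{i\theta}$, and let $\ell$ run over the linear forms
\begin{equation}
\ell(\theta)=\nabla_i\theta_j-\nabla_j\theta_i,\qquad
\ell(\theta)=\nabla_{j_1}\cdots\nabla_{j_n}\theta_i ,
\label{ell}
\end{equation}
at all positions. We will use the following fact. \emph{All the forms supported in a cube vanish if and only if $\theta=\nabla\lambda$ in that cube, with $\lambda$ a polynomial of degree at most $n$. The same holds modulo $2\pi$.} Indeed, the first set of forms vanishes when $\theta$ is a gradient. The second set then consists of the differences of $\lambda$ of order $n+1$. By Newton's interpolation formula, $\lambda$ differs from a polynomial of degree $n$ by an integer combination of these differences.

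The same formula gives an estimate valid at every $N$. Since $h_x$ commutes with the transformation generated by the polynomial part of $\lambda$ in $\Lambda_x$,
\begin{equation}
\Big\|\Big[H,\sum_{x,\alpha}\lambda(x)\,\psi^\dagger_{x\alpha}\psi_{x\alpha}\Big]\Big\|
\le CN\sum_x|\nabla^{n+1}\lambda(x)|
\label{comm}
\end{equation}
for any $\lambda$. Slowly varying gauge transformations are therefore approximate symmetries.

\subsection{Background order parameter}

The operators $B$ and $\nu$ are averages over flavors and commute up to $O(1/N)$. We take $N\to\infty$ before the infinite volume limit. The ground state energy per flavor is then the minimum of $h(\langle B\rangle,\langle\nu\rangle)$ over the states of one flavor, and response functions are given by the stationary point of the action \cite{largeN}. From now on $B$ and $\nu$ may also denote expectation values. They satisfy $|B|\le1$ and $|\nu|\le1$.

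The mean field Hamiltonian has the form
\begin{equation}
T[\chi]=-\frac N2\sum_{x,i}\big(\chi^*_{x,i}B_{x,i}+{\rm h.c.}\big).
\end{equation}
For $\chi_{x,i}=c_ie^{iA_i}$ with constant $c_i>0$ and $A_i$, it becomes
\begin{equation}
T({\bf k})=\sum_i c_i\sigma_i\sin(k_i-A_i).
\end{equation}
There are eight Fermi points per flavor, at ${\bf k}-{\bf A}\in\{0,\pi\}^3$, and all of them have the velocities $c_i$. If $\psi$ is read as a Bogolubov-Nambu spinor and ${\bf A}=(0,0,\pi/2)$, this is a lattice A phase with $c_F=c_3$ and $c_\perp=c_1=c_2$.

At ${\bf A}=0$ the filled Dirac sea has $\nu=0$ and $B_{x,i}=b_i$, where
\begin{equation}
b_i(c)=\frac{\partial}{\partial c_i}\int\frac{d^3k}{(2\pi)^3}\,E_{\bf k}
=\int\frac{d^3k}{(2\pi)^3}\frac{c_i\sin^2k_i}{E_{\bf k}},\qquad
E_{\bf k}^2=\sum_ic_i^2\sin^2k_i .
\label{b}
\end{equation}
Its energy per site and flavor in $T$ is $-\sum_ic_ib_i$. Let $u(b)$ be the value of $h$ per site on such a uniform configuration. The background is self-consistent when
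\begin{equation}
c_i+\frac{\partial u}{\partial b_i}\big(b(c)\big)=0 .
\label{gap}
\end{equation}

For any given velocities we now construct a reference Hamiltonian that has this background. Write each form (\ref{ell}) as $\ell=\sum_a m_a\theta_a$, where $a$ labels bonds and the $m_a$ are integers, and put
\begin{align}
h^{(c)}&=\sum_{x,i}f_i(|B_{x,i}|)+U_0\sum_x\nu_x^2
+\kappa\sum_\ell\Big|\prod_{m_a>0}B_a^{m_a}-\prod_{m_a<0}B_a^{-m_a}\Big|^2,\label{ref}\\
f_i(s)&=\gamma\,(s^2-b_i^2)^2-\frac{c_i}{2b_i}\,s^2 .
\end{align}
Here $U_0>0$, $\kappa>0$ and $\gamma>\max_i c_i/(2b_i^3)$ are arbitrary. Every term satisfies (i)--(iii). The two products in each $\kappa$ term contain equally many bonds of each direction. At $|B_{x,i}|=b_i$ that term is therefore a positive multiple of $\sin^2(\ell/2)$. Since $f_i'(b_i)=-c_i$, Eq.~(\ref{gap}) holds.

\subsection{Stability of the background}

Let $\mathcal O$ be the set of configurations $B_{x,i}=b_ie^{i\nabla_i\lambda}$, $\nu=0$ in a cube, with $\lambda$ a polynomial of degree at most $n$. It is a compact torus. Let $d_x$ be the distance from $\mathcal O$ of the configuration in $\Lambda_x$. On a periodic lattice with even sides and $V$ sites we will establish the inequality
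\begin{equation}
h(B,\nu)-Vu(b)+\sum_{x,i}c_i\big(|B_{x,i}|-b_i\big)\ \ge\ \kappa_0\sum_xd_x^2,\qquad\kappa_0>0 .
\label{S}
\end{equation}

Consider first $h^{(c)}$. We have
\begin{equation}
f_i(s)-f_i(b_i)+c_i(s-b_i)=(s-b_i)^2\Big[\gamma(s+b_i)^2-\frac{c_i}{2b_i}\Big],
\end{equation}
and the bracket is strictly positive for $s\ge0$. The left side of (\ref{S}) is thus a sum of nonnegative local terms. By the fact stated after Eq.~(\ref{ell}), the terms inside $\Lambda_x$ vanish together exactly on $\mathcal O$, and their Hessian vanishes only along $\mathcal O$. By compactness their sum is at least $d_x^2/C$. Each term lies in a bounded number of cubes, so (\ref{S}) follows. The constant $\kappa_0$ can be chosen locally uniformly in $c$.

Next let $h$ be any allowed Hamiltonian whose couplings are within $\epsilon$ of those of a reference Hamiltonian. At the reference point the Jacobian of Eq.~(\ref{gap}) is $1+u''\,\partial b/\partial c$. The matrix $u''={\rm diag}(8\gamma b_i^2-c_i/b_i)$ is positive definite. The matrix $\partial b/\partial c$ is positive semidefinite, because $E_{\bf k}$ is convex in $c$. Their product has nonnegative eigenvalues, so the Jacobian is invertible. For small $\epsilon$, Eq.~(\ref{gap}) for $h$ therefore has a solution $c$ within $O(\epsilon)$ of the reference value.

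With this $c$, write $h-h^{(c)}=\sum_x\delta_x$. The couplings of $\delta_x$ are $O(\epsilon)$. Subtract from $\delta_x$ its value at $B=b$, $\nu=0$, and its linear term in the variables $|B_a|-b_a$. Call the remainder $r_x$. The subtracted linear terms cancel in the sum over $x$, because both $h$ and $h^{(c)}$ satisfy (\ref{gap}). Hence the left sides of (\ref{S}) for $h$ and for $h^{(c)}$ differ by $\sum_xr_x$.

At $B=b$, $\nu=0$ the derivatives of $r_x$ with respect to $\theta$ and $\nu$ vanish by (ii) and (iii). By (i), $r_x$ and its gradient then vanish on all of $\mathcal O$. As $r_x$ is smooth near $\mathcal O$ and is $O(\epsilon)$ everywhere, $|r_x|\le C\epsilon\,d_x^2$. For small $\epsilon$ this proves (\ref{S}) for $h$, with $\kappa_0$ halved.

To use (\ref{S}) we need Lieb's flux phase theorem \cite{lieb}. Take free fermions at zero chemical potential on a periodic cubic lattice with even sides, with hopping moduli that depend only on the direction of the bond. The theorem says that their ground state energy, as a function of the hopping phases, is minimized by a configuration with flux $\pi$ through every plaquette.

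The substitution $\psi_x=\sigma_1^{x_1}\sigma_2^{x_2}\sigma_3^{x_3}\phi_x$ replaces $\sigma_i$ in $B_{x,i}$ by the sign $(-1)^{x_1+\dots+x_{i-1}}$. It turns $T[c\,e^{iA}]$, for any bond phases $A$, into two copies per flavor of such a hopping problem, with flux $\pi+{\rm curl}\,A$. Configurations with flux $\pi$ differ from $A=0$ only by a gauge transformation and twisted boundary conditions, which change the energy by $o(V)$. Now take an arbitrary state and choose $A=\arg B$. Then
\begin{equation}
-\sum_{x,i}c_i|B_{x,i}|=\frac1N\langle T[c\,e^{iA}]\rangle\ \ge\ -V\sum_ic_ib_i-o(V).
\end{equation}
Together with (\ref{S}) this gives, for every state,
\begin{equation}
h\ \ge\ Vu(b)+\kappa_0\sum_xd_x^2-o(V).
\label{ground}
\end{equation}
The Dirac sea has the energy $Vu(b)+o(V)$.

\emph{We have shown that there is an open set of couplings, containing all the Hamiltonians (\ref{ref}), on which the Dirac sea is a global minimum of the energy per site.} Every other minimum has the same bond order up to the symmetry (i), in the sense that the average of $d_x^2$ vanishes. Equation (\ref{ground}) also shows that a generic gauge transformation raises the energy, so $H$ has no local $U(1)$ symmetry. All that follows holds throughout this open set.

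\subsection{Small fluctuations of the bond phases}

By (ii) and (iii), the Hessian of $h$ does not mix $\theta$, $\nu$ and $|B|$. We write its first two blocks as $W({\bf q})$ and $U({\bf q})$. Bond fields are Fourier transformed at the midpoints of the bonds, and $\hat q_i=2\sin(q_i/2)$.

The Hessian of $h_x$ in $\theta$ annihilates the tangent space of $\mathcal O$, which is the common kernel of the forms $\ell$ in $\Lambda_x$. It is therefore bounded by $C\sum_{\ell\subset\Lambda_x}|\ell(\theta)|^2$. Inequality (\ref{S}) gives the corresponding lower bound for the sum over $x$, and also a lower bound for $U$. Hence
\begin{equation}
\theta^\dagger W\theta\ \asymp\ |\hat{\bf q}\times\theta|^2+|\hat{\bf q}|^{2n}|\theta|^2,
\qquad U\asymp1 .
\label{W}
\end{equation}
For $n\ge2$ the gauge violating term $(\nabla\cdot\theta)^2$ is absent. Here it matters that each $h_x$ is invariant, since invariance up to a total derivative would allow this term.

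Inequality (\ref{S}) also bounds the Hessian in $|B|$ below by a positive constant. The static susceptibility of the moduli is at most the inverse of this Hessian, so they are not soft.

\subsection{Second order effective action}

We introduce multipliers $\chi$ and $A_0$ that identify the bilinears with fields $B$ and $\nu$, and integrate out the fermions. In imaginary time
\begin{equation}
\frac SN=S_F[\chi,A_0]+\int d\tau\Big[h(B,\nu)+\sum_{x,i}{\rm Re}\,(\chi^*_{x,i}B_{x,i})+i\sum_xA_0\nu_x\Big],
\end{equation}
where $e^{-NS_F}$ is the partition function of free fermions with the Hamiltonian $T[\chi]-iN\sum_xA_0\nu_x$. The background is a stationary point, by Eq.~(\ref{gap}).

Put $\chi=|\chi|e^{iA}$. The fields $A_i,A_0,\theta,\nu$ are odd under charge conjugation and the moduli are even, so the two sets decouple at second order. With $\mathcal A=(A_0,{\bf A})$ and $w={\rm diag}(c_ib_i)$, the odd sector is
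\begin{equation}
S^{(2)}=\frac N2\int\frac{d^4q}{(2\pi)^4}\Big[\mathcal A^\dagger\Pi\mathcal A+\theta^\dagger W\theta
-(\theta-{\bf A})^\dagger w(\theta-{\bf A})+U|\nu|^2+2iA_0(-q)\nu(q)\Big].
\label{S2}
\end{equation}
Here $q=(\omega,{\bf q})$ and $\Pi$ is the Hessian of $S_F$. Stationarity in $\theta$ and $\nu$ gives $\theta=Y{\bf A}$ and $U\nu=-iA_0$, where $Y=(w-W)^{-1}w$. Substituting,
\begin{equation}
S^{(2)}=\frac N2\int\frac{d^4q}{(2\pi)^4}\Big[\mathcal A^\dagger\Pi\mathcal A+{\bf A}^\dagger\widetilde W{\bf A}+\frac{|A_0|^2}U\Big],
\qquad\widetilde W=W+W(w-W)^{-1}W .
\label{S2A}
\end{equation}
For small ${\bf q}$, Eq.~(\ref{W}) gives $0\le W\le w/2$. Therefore
\begin{equation}
W\le\widetilde W\le2W,\qquad Y=1+O({\bf q}^2).
\label{Wt}
\end{equation}
No gradient expansion has been made in Eq.~(\ref{S2A}).

\subsection{Gradient expansion of $\Pi$}

The logarithm in $\Pi$ is the usual charge renormalization. We also need a bound on the remainder that is uniform in the direction of $q$ and vanishes on pure gauge fields.

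The propagator and the vertices are
\begin{equation}
G^{-1}(k)=ik_0+\sum_ic_i\sigma_i\sin k_i,\qquad\Gamma_0=i,\qquad\Gamma_i=c_i\sigma_i\cos k_i .
\end{equation}
With $G_\pm=G(k\pm q/2)$, $w_0=0$ and $w_i=c_ib_i$,
\begin{equation}
\Pi_{\mu\nu}(q)=w_\mu\delta_{\mu\nu}+\int\frac{d^4k}{(2\pi)^4}\,I_{\mu\nu}(k,q),\qquad
I_{\mu\nu}={\rm tr}\,[\Gamma_\mu(k)G_+\Gamma_\nu(k)G_-].
\end{equation}
Since $G$ is odd and $\Gamma_\mu$ is even, $I(-k,-q)=I(k,q)$. Cyclicity of the trace gives $I_{\mu\nu}(k,q)=I_{\nu\mu}(k,-q)$. Each of the four factors obeys $\sigma_2X^*\sigma_2=-X$, so $I$ is real. Thus $\Pi$ is a real symmetric matrix.

For $\hat q=(\omega,\hat{\bf q})$ we have $\hat q_\mu\Gamma_\mu=G_+^{-1}-G_-^{-1}$. After shifting the integration variables,
\begin{equation}
\int\frac{d^4k}{(2\pi)^4}\,\hat q_\mu I_{\mu j}
=\int\frac{d^4k}{(2\pi)^4}\,{\rm tr}\,[\Gamma_j(G_--G_+)]
=-\hat q_j\int\frac{d^3k}{(2\pi)^3}\frac{c_j^2\sin^2k_j}{E_{\bf k}}=-\hat q_jw_j .
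\end{equation}
The same integral with $\Gamma_0$ vanishes. This proves the Ward identity
\begin{equation}
\hat q_\mu\Pi_{\mu\nu}(q)=0 .
\label{ward}
\end{equation}
The singularities of $G$ are square integrable, so $\Pi$ is continuous at $q=0$. Then (\ref{ward}) implies $\Pi(0)=0$, and $\Pi(q)$ is the integral of $I(k,q)-I(k,0)$.

Let $p=(\omega,c_iq_i)$ be small. Let $\varrho$ be the distance from $k$ to the nearest Fermi point, with spatial momenta rescaled by $c_i$ in the same way. Near a Fermi point $|\partial^mG|\le C\varrho^{-1-m}$. At large $k_0$, $I$ and its derivatives are $O(k_0^{-2})$.

The region $\varrho\le2|p|$ contributes $O(p^2)$, by the Schwarz inequality and $|G|\le C/\varrho$. In the region $\varrho>2|p|$ we expand $I$ in $q$. The first order term is odd in $k$ and integrates to zero. The remainder after second order is $O(|p|^3\varrho^{-5})$ near the Fermi points, and integrates to $O(p^2)$.

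In the second order term we may linearize the spectrum in a fixed ball around each Fermi point. The error is $O(p^2\varrho^{-2})$, and together with the region outside the balls it contributes $O(p^2)$. In rescaled variables, with $k$ measured from the Fermi point and $c_0=1$, the linearized integrand is $c_\mu c_\nu$ times
\begin{equation}
2\,\frac{2k_\mu k_\nu-\frac12p_\mu p_\nu-\delta_{\mu\nu}(k^2-\frac14p^2)\pm\epsilon_{\mu\nu\alpha\beta}p_\alpha k_\beta}
{(k^2+\frac14p^2)^2-(k\cdot p)^2}.
\end{equation}
The sign is the chirality. That term is odd in $p$ and does not contribute at second order. The angular averages are $\langle k_\mu k_\nu\rangle=k^2\delta_{\mu\nu}/4$ and $\langle k_\mu k_\nu(k\cdot p)^2\rangle=k^4(p^2\delta_{\mu\nu}+2p_\mu p_\nu)/24$. They reduce the second order term to
\begin{equation}
\frac2{k^4}\Big[\Big(\frac{p^2\delta_{\mu\nu}}4-\frac{p_\mu p_\nu}2\Big)+\Big(\frac{p^2\delta_{\mu\nu}}{12}+\frac{p_\mu p_\nu}6\Big)\Big]
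=\frac23\,\frac{p^2\delta_{\mu\nu}-p_\mu p_\nu}{k^4}.
\end{equation}
The radial integral of $k^{-4}$ gives $\ln(1/p^2)/16\pi^2+O(1)$, and there are eight Fermi points. Define
\begin{equation}
Q_i=c_i\hat q_i,\quad P=(\omega,{\bf Q}),\quad L=\ln\frac1{P^2},\quad Z=\frac L{3\pi^2},\quad\sqrt g=\frac1{c_1c_2c_3}.
\end{equation}
Since $P-p=O(|P|^3)$, we obtain
\begin{equation}
\frac{\Pi_{\mu\nu}}{\sqrt g\,c_\mu c_\nu}=Z\,(P^2\delta_{\mu\nu}-P_\mu P_\nu)+R_{\mu\nu},\qquad\|R\|\le CP^2 .
\label{Pi}
\end{equation}

By (\ref{ward}), the symmetric matrix $R$ annihilates $P$. Let $a_\mu=c_\mu A_\mu$, and let $a_\perp$ be the part of $a$ orthogonal to $P$. Then
\begin{equation}
|a^\dagger Ra|\le C\|F\|^2,\qquad
\|F\|^2\equiv P^2|a_\perp|^2=|\omega{\bf a}-{\bf Q}a_0|^2+|{\bf Q}\times{\bf a}|^2 .
\label{R}
\end{equation}
The last expression is $|{\bf E}|^2+|{\rm curl}\,{\bf A}|^2$ in the coordinates $x_i/c_i$.

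\subsection{The electromagnetic effective action}

Write the bracket in Eq.~(\ref{S2A}) as $\sqrt g\,a^\dagger Ka$. Let $a_L$ be the component of ${\bf a}$ along ${\bf Q}$, and $Q=|{\bf Q}|$. For $Q\le1$, Eqs.~(\ref{W}) and (\ref{Wt}) give
\begin{equation}
{\bf A}^\dagger\widetilde W{\bf A}\asymp|{\bf Q}\times{\bf a}|^2+Q^{2n}|a_L|^2 .
\end{equation}
Combining this with (\ref{Pi}) and (\ref{R}), we arrive at the main result. \emph{For all sufficiently small $P\neq0$ and all $a$,}
\begin{equation}
\boxed{\ (Z-C)\|F\|^2+\frac{|a_0|^2+Q^{2n}|a_L|^2}C\ \le\ a^\dagger Ka\ \le\ (Z+C)\|F\|^2+C\big(|a_0|^2+Q^{2n}|a_L|^2\big).\ }
\label{main}
\end{equation}
In real time the term with $Z$ is the Maxwell action,
\begin{equation}
S=\int\sqrt{-g}\,d^4x\,\Big(-\frac1{4e^2}F_{\mu\nu}F^{\mu\nu}\Big),\qquad\frac1{e^2}=\frac N{3\pi^2}\ln\frac1{P^2},
\end{equation}
with the metric of the fermions, $g^{\mu\nu}={\rm diag}\{1,-c_1^2,-c_2^2,-c_3^2\}$. The coupling is that of $4N$ massless Dirac fermions.

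Equation (\ref{main}) accounts for every other term of the second order action. As in helium, $A_0$ is massive. It is now the only massive component, however, and its mass merely selects the temporal gauge, as we show next.

\subsection{Maxwell equations and the two photons}

Couple a conserved probe current $J=(i\rho,{\bf j})$, $P\cdot J=0$, through the term $-\int J\cdot a$ in the coordinates $x_i/c_i$. It induces the field $a=K^{-1}J/N$. Since $K$ is positive,
\begin{equation}
J^\dagger K^{-1}J=\sup_a\big(2\,{\rm Re}\,J^\dagger a-a^\dagger Ka\big).
\end{equation}
The first term on the right depends only on $a_\perp$. For an upper bound we keep only $(Z-C)\|F\|^2$ on the left side of (\ref{main}). For a lower bound we restrict the supremum to $a_0=0$. When $\omega\neq0$ every $a_\perp$ has such a representative, and for it $\omega^2|a_L|^2\le\|F\|^2$. Thus
\begin{equation}
\frac{|J|^2}{(Z+C+CQ^{2n}/\omega^2)P^2}\ \le\ J^\dagger K^{-1}J\ \le\ \frac{|J|^2}{(Z-C)P^2}.
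\label{sandwich}
\end{equation}
This holds for all complex conserved $J$. The compression of the Hermitian matrix $ZP^2K^{-1}$ to the conserved currents therefore differs from the identity by at most
\begin{equation}
\eta=\frac CL\Big(1+\frac{Q^{2n}}{\omega^2}\Big)
\end{equation}
in norm. As $P^2a_\perp$ is the Fourier transform of $\partial_\mu F_{\nu\mu}$, \emph{the induced field obeys}
\begin{equation}
\partial_\mu F_{\nu\mu}=e^2\big(J_\nu+O(\eta|J|)\big),\qquad\nu=0,1,2,3 .
\label{maxwell}
\end{equation}
The component $\nu=0$ is the Gauss law, and the homogeneous equations are identities. To the same accuracy the induced action of the probe is
\begin{equation}
\frac{e^2}2\Big[\frac{\rho(-P)\rho(P)}{Q^2}-\frac{{\bf j}_T(-P)\cdot{\bf j}_T(P)}{\omega^2+Q^2}\Big],
\end{equation}
which is the Coulomb repulsion plus the exchange of transverse photons. The error is $O(1/L)$ for all $|\omega|\ge Q^n$. With quadrupole conservation this range extends down to $|\omega|\sim Q^2$, far below the light cone.

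It remains to find the photons at real frequencies. The fluctuation $b_i\theta_i$ is that of the microscopic operator ${\rm Im}\,B_{x,i}$. Adding a source for $\theta$ to Eq.~(\ref{S2}) and eliminating $\theta$ as before gives its response function. In rescaled components it is
\begin{equation}
D=YK^{-1}Y^\dagger+O(1),
\end{equation}
where the spatial block of $K^{-1}$ is meant. The $O(1)$ term comes from $-(w-W)^{-1}$.

For $|\omega|\asymp Q$ the left side of (\ref{main}) is at least $\omega^2|{\bf a}|^2/C$, so this block is $O(Q^{-2})$. By (\ref{Wt}) we may then replace $Y$ by $1$, with an error $O(1)$. For any unit vector ${\bf e}\perp{\bf Q}$ the current $J=(0,{\bf e})$ is conserved. With $L_Q=\ln(1/Q^2)$, Eq.~(\ref{sandwich}) gives
\begin{equation}
\frac{L_QQ^2}{3\pi^2}\,{\bf e}^\dagger D{\bf e}=\frac1{1+z}+O(1/L_Q),\qquad z=\frac{\omega^2}{Q^2}\in\{1,2,3\}.
\end{equation}

The even part in $\omega$ of a ground state response has a positive spectral representation. The left side, symmetrized in $\omega$, is therefore $\int d\mu(s)/(s+z)$. Here $\mu$ is a positive measure and $sQ^2$ is the square of the excitation energy. We use the identity
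\begin{equation}
\frac{(s-1)^2}{(s+1)(s+2)(s+3)}=\frac2{s+1}-\frac9{s+2}+\frac8{s+3}.
\end{equation}
Its integral against $\mu$ is $\frac22-\frac93+\frac84+O(1/L_Q)=O(1/L_Q)$. For $0<\delta\le1$ and $|s-1|\ge\delta$ we have $(s-1)^2/[(s+2)(s+3)]\ge\delta^2/20$. Hence
\begin{equation}
\int\frac{2\,d\mu(s)}{s+1}=1+O(1/L_Q),\qquad
\int_{|s-1|\ge\delta}\frac{2\,d\mu(s)}{s+1}\le\frac C{\delta^2L_Q}.
\label{weight}
\end{equation}
\emph{As ${\bf q}\to0$ in any direction, the spectral weight of both transverse polarizations concentrates on the light cone of the fermions, with equal strength.} This is the property that fails in Eq.~(\ref{helium}).

Finally, minimize the two bounds in (\ref{main}) over $a_0$ and the transverse components. The result is that the propagator of $a_L$ is $\asymp1/(L\omega^2+Q^{2n})$. There is thus a third mode, with frequencies of order $Q^n/\sqrt L$. Its velocity vanishes in the infrared for every $n\ge1$ and every $\kappa$. The slow mode limit of Ref.~\cite{serra} is reached here without adjusting a parameter.

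\section{Conclusion}

The position of a Fermi point can obey all the Maxwell equations in a fermion system that has only global symmetries. Dipole conservation keeps its three components massless. Vacuum polarization gives them the light cone of the fermions, whatever the velocities $c_i$ are. Each further conserved moment suppresses the gauge violating stiffness by two more powers of momentum. Some such symmetry is needed in this class of models: if only the charge were conserved, a term linear in ${\rm Re}\,B$ would be allowed and would give ${\bf A}$ a mass.

The result has definite limits. Apart from Eq.~(\ref{comm}), it holds at leading order in $1/N$, and the open set is taken among the Hamiltonians (\ref{H}). We have not treated interactions built from other bilinears, nor the $1/N$ corrections. The zero point fluctuations of $a_L$ are infrared finite only for $n\le2$, so the dipole and quadrupole cases are the natural ones at finite $N$. Lorentz invariance is approached logarithmically, as in Ref.~\cite{dz}. The Gauss law holds only for frequencies above that of the slow mode, and so does not extend to strictly static charges.

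\end{document}
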